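\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\Alt{\operatorname{Alt}}
\newcommand\diag{\operatorname{diag}}
\newcommand\vz{\bm{0}}
\newcommand\vo{\bm{1}}
\newcommand\vb{\bm{b}}
\newcommand\vla{\bm{\lambda}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\flr[1]{\left\lfloor #1\right\rfloor}

\title[Reciprocity for negative moments]{A short proof of the reciprocity
  theorem for negative moments of orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{orthogonal polynomials, combinatorial reciprocity, Hankel
  determinants, Motzkin paths, alternating sequences}
\subjclass[2020]{Primary: 05A15; Secondary: 05A19, 15A15}

\begin{document}

\begin{abstract}
  The bounded moments of orthogonal polynomials obey a linear recurrence, and
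  running it backwards produces the negative moments. Jang, Kim, Kim, Song, and
  Song found a general reciprocity theorem between the Hankel determinants of
  these two kinds of moments, and used it to settle two conjectures of Cigler
  and Krattenthaler. In this paper we prove their theorem by comparing the
  determinants of two block triangular matrices. The proof needs neither
  nonintersecting paths nor identities for minors. We also deduce both
  conjectures, the harder one from a simpler specialization than the one used
  before.
\end{abstract}

\maketitle

\section{Introduction}

A linear recurrence with constant coefficients can be run in both directions.
Hence a sequence \( (f_n)_{n\ge0} \) obeying such a recurrence has a negative
half \( (f_{-n})_{n\ge1} \), and one may ask how the two halves are related.
Cigler and Krattenthaler \cite{CK} discovered that, for the numbers of Dyck
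paths of bounded height, Hankel determinants of one half are equal to Hankel
determinants of the other. Jang, Kim, Kim, Song, and Song \cite{JKKSS} extended
this to the bounded moments of arbitrary orthogonal polynomials. The purpose of
this paper is to give a short proof of their theorem. We begin with the notation
needed to state it.

\medskip

Let \( \vb=(b_i)_{i\ge0} \) and \( \vla=(\lambda_i)_{i\ge1} \) be sequences of
indeterminates. A \emph{Motzkin path} is a path in \( \ZZ\times\ZZ_{\ge0} \)
with steps \( (1,1) \), \( (1,0) \), and \( (1,-1) \). When they start at height
\( i \), these steps have weights \( 1 \), \( b_i \), and \( \lambda_i \),
respectively, and the weight of a path is the product of the weights of its
steps. We write \( \mu^{\le d}_{n,r,s}(\vb,\vla) \) for the total weight of the
Motzkin paths from \( (0,r) \) to \( (n,s) \) of height at most \( d \). The
\emph{bounded moments} are
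\( \mu^{\le d}_{n}(\vb,\vla)=\mu^{\le d}_{n,0,0}(\vb,\vla) \). The name comes
from Viennot's theorem \cite{Viennot} that, as \( d\to\infty \), they become the
moments of the orthogonal polynomials given by
\( P_{n+1}(x)=(x-b_n)P_n(x)-\lambda_nP_{n-1}(x) \). For fixed \( d \) they obey a
linear recurrence in \( n \), which defines the \emph{negative moments}
\( \mu^{\le d}_{-n}(\vb,\vla) \); see Section~\ref{sec:prelim}.

The transfer matrix of these paths is
\[
  A^{\le d}(\vb,\vla)=
  \begin{pmatrix}
    b_0 & 1 & & \\
    \lambda_1 & b_1 & \ddots & \\
    & \ddots & \ddots & 1\\
    & & \lambda_d & b_d
  \end{pmatrix},
\]
with rows and columns indexed by \( 0,\dots,d \). Let \( R^{(d)} \) be the
automorphism of the field
\( \mathbb{Q}(b_0,\dots,b_d,\lambda_1,\dots,\lambda_d) \) given by
\( b_i\mapsto b_{d-i} \) and \( \lambda_i\mapsto\lambda_{d+1-i} \). The general
reciprocity theorem of Jang et al.\ reads as follows.

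\begin{thm}\label{thm:main}\cite[Theorem~6.1]{JKKSS}
  Let \( k \) and \( m \) be nonnegative integers with \( d:=k+m-1\ge0 \). For
  every integer \( n \),
  \begin{multline*}
    \det\left(\mu^{\le d}_{n+i+j+2m-2}(\vb,\vla)\right)_{i,j=0}^{k-1}\\
    =\left(\prod_{i=1}^{d}\lambda_i^{k-i}\right)
    \det\left(A^{\le d}(\vb,\vla)\right)^{n+2m-2}
    R^{(d)}\left(\det\left(\mu^{\le d}_{-n-i-j}(\vb,\vla)\right)_{i,j=0}^{m-1}\right).
  \end{multline*}
\end{thm}

Here an empty determinant equals \( 1 \). The statement in \cite{JKKSS} has
\( k,m\ge1 \), but the boundary cases require no extra work.

Theorem~\ref{thm:main} was used in \cite{JKKSS} to prove the next two results,
which had been conjectured by Cigler and Krattenthaler. Let
\( \vz=(0,0,\dots) \) and \( \vo=(1,1,\dots) \), and let \( \Alt_n^{\le N} \) be
the set of \emph{alternating sequences} \( a_1\le a_2\ge a_3\le\cdots \) of
length \( n \) with entries in \( \{1,\dots,N\} \).

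\begin{thm}\label{thm:conj50}\cite[Conjecture~50]{CK}, \cite[Theorem~1.4]{JKKSS}
  If \( n,k,m\ge0 \), then
  \begin{multline*}
    \det\left(\sum_{s=0}^{2k+2m-1}
      \mu^{\le 2k+2m-1}_{n+i+j+2m-1,0,s}(\vz,\vo)\right)_{i,j=0}^{k-1}\\
    =(-1)^{\left(\binom k2+\binom m2\right)(n+1)}
    \det\left(\left|\Alt^{\le k+m}_{n+i+j}\right|\right)_{i,j=0}^{m-1}.
  \end{multline*}
\end{thm}

\begin{thm}\label{thm:conj53}\cite[Conjecture~53]{CK}, \cite[Theorem~1.5]{JKKSS}
  If \( n,k,m\ge1 \) and \( k+m\not\equiv2\pmod3 \), then
  \[
    \det\left(\mu^{\le k+m-1}_{n+i+j+2m-2}(\vo,\vo)\right)_{i,j=0}^{k-1}
    =(-1)^{n\flr{(k+m)/3}}
    \det\left(\mu^{\le k+m-1}_{-n-i-j}(\vo,\vo)\right)_{i,j=0}^{m-1}.
  \]
\end{thm}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original
one. It expands both determinants by the Lindstr\"om--Gessel--Viennot lemma into
sums over sequences of sets, shows that certain terms vanish, matches the
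remaining terms by a bijection, and compares them factor by factor using
Jacobi's identity for complementary minors. The work closest to ours is that of
Hopkins and Zaimi \cite{HZ}. They combined the same two tools to obtain a
reciprocity theorem for planar networks, which contains the reciprocity for
bounded Dyck paths. As they do, we work with a whole power of the transfer
matrix at once.

Our proof rests on one observation: a Motzkin path needs at least \( k+m-1 \)
steps to cross the strip, whereas \( i+j\le k+m-2 \) whenever \( i<k \) and
\( j<m \). This makes the two Hankel matrices of Theorem~\ref{thm:main} diagonal
blocks of two block triangular matrices, of the form \( PQ \) and
\( PA^{-t}Q \), and taking determinants gives the theorem. The device is adapted
from the usual block matrix proof of Jacobi's identity. We apply it to vectors
generated from the two ends of the strip in place of coordinate vectors, so that
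no translation between Hankel determinants and minors or path families is
needed.

\medskip

Section~\ref{sec:prelim} contains two standard facts, with proofs. In
Section~\ref{sec:main} we prove Theorem~\ref{thm:main}, and in
Section~\ref{sec:conj} we deduce Theorems~\ref{thm:conj50} and \ref{thm:conj53}.
For Theorem~\ref{thm:conj50} we take \( \vb=(1,0,0,\dots) \) and \( \vla=\vo \).
This replaces the signed weights \( \vb=(2,-2,2,\dots,\pm1) \) and
\( \vla=-\vo \) of \cite[Section~7]{JKKSS}, and avoids the inductions needed to
verify them. Nothing beyond elementary linear algebra is assumed.

\section{Preliminaries}
\label{sec:prelim}

In this section we express the moments as corner entries of matrix powers and
recall the value of the unshifted Hankel determinant. We fix \( d\ge0 \) and
abbreviate \( A=A^{\le d}(\vb,\vla) \) and \( R=R^{(d)} \). The matrix \( A \) is
invertible, because \( \det A \) becomes \( b_0\cdots b_d \) when \( \vla=\vz \).
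The standard basis vectors are denoted by \( \epsilon_0,\dots,\epsilon_d \).

By a \emph{linear recurrence} we mean a relation
\( c_0f_n+\dots+c_\ell f_{n+\ell}=0 \) with constant coefficients and
\( c_0c_\ell\ne0 \). A solution for \( n\ge0 \) extends uniquely to a solution
for \( n\in\ZZ \). The extension does not depend on the recurrence chosen, since
the extensions given by two recurrences both obey the recurrence whose
characteristic polynomial is the product of theirs.

Expanding the matrix product shows that
\( (A^n)_{r,s}=\mu^{\le d}_{n,r,s}(\vb,\vla) \) for \( n\ge0 \). Each step changes
the height by at most one, so
\begin{equation}\label{eq:band}
  (A^n)_{r,s}=0\qquad\text{if } 0\le n<|r-s|.
\end{equation}

The first identity in the next lemma is an instance of an observation of Speyer;
see \cite[Lemma~2.7]{HZ}.

\begin{lem}\label{lem:corner}
  For every \( n\in\ZZ \),
  \[
    \mu^{\le d}_n(\vb,\vla)=(A^n)_{0,0}
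    \qquad\text{and}\qquad
    R\left(\mu^{\le d}_n(\vb,\vla)\right)=(A^n)_{d,d}.
  \]
  The first identity also holds for all numerical \( \vb \) and \( \vla \) with
  \( \det A\ne0 \).
\end{lem}
\begin{proof}
  Since \( \det A\ne0 \), the Cayley--Hamilton theorem gives a linear recurrence
  for \( (A^n)_{0,0} \) valid for all \( n\in\ZZ \). This proves the first
  identity. The matrix \( R(A) \) is obtained from \( A^T \) by reversing the
  order of the rows and of the columns. Hence \( R(A^n)=R(A)^n \) is obtained
  from \( (A^n)^T \) in the same way, which proves the second.
\end{proof}

For \( 0\le k\le d+1 \) and \( t\in\ZZ \), let
\[
  H_k(t)=\det\left((A^{t+i+j})_{0,0}\right)_{i,j=0}^{k-1},\qquad
  \overline H_k(t)=\det\left((A^{t+i+j})_{d,d}\right)_{i,j=0}^{k-1}.
\]
By Lemma~\ref{lem:corner}, \( \overline H_k(t)=R(H_k(t)) \). The following
evaluation and its proof are classical; see, for example, \cite{Aigner,Viennot}.

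\begin{lem}\label{lem:hankel}
  For \( 0\le k\le d+1 \), we have \( H_k(0)=\prod_{i=1}^{k-1}\lambda_i^{k-i} \).
\end{lem}
\begin{proof}
  For \( 0\le i,j<k \), \eqref{eq:band} gives
  \( (A^{i+j})_{0,0}=\sum_{h=0}^{\min(i,j)}(A^i)_{0,h}(A^j)_{h,0} \). Thus the
  Hankel matrix is a lower triangular matrix with diagonal entries
  \( (A^i)_{0,i}=1 \) times an upper triangular matrix with diagonal entries
  \( (A^j)_{j,0}=\lambda_1\cdots\lambda_j \).
\end{proof}

\section{Proof of the general reciprocity theorem}
\label{sec:main}

In this section we construct the two block triangular matrices announced in the
introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put \( t=n+2m-2 \). Let \( P \) be the square matrix of order \( k+m=d+1 \)
  with rows
  \[
    \epsilon_0^TA^i\quad(0\le i<k),\qquad\text{followed by}\qquad
    \epsilon_d^TA^i\quad(0\le i<m),
  \]
  and let \( Q \) be the square matrix with columns
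  \[
    A^{t+j}\epsilon_0\quad(0\le j<k),\qquad\text{followed by}\qquad
    A^j\epsilon_d\quad(0\le j<m).
  \]
  Split the rows and columns into blocks of sizes \( k \) and \( m \), with
  \( i \) and \( j \) starting from \( 0 \) in each block. Then
  \[
    PQ=\begin{pmatrix}
      (A^{t+i+j})_{0,0} & (A^{i+j})_{0,d}\\[2pt]
      * & (A^{i+j})_{d,d}
    \end{pmatrix},\quad
    PA^{-t}Q=\begin{pmatrix}
      (A^{i+j})_{0,0} & *\\[2pt]
      (A^{i+j})_{d,0} & (A^{-t+i+j})_{d,d}
    \end{pmatrix}.
  \]
  In an off-diagonal block we have \( i+j\le k+m-2<d \), so the two displayed
  off-diagonal blocks vanish by \eqref{eq:band}. Therefore the identity
  \( \det(PQ)=(\det A)^t\det(PA^{-t}Q) \) says that
  \begin{equation}\label{eq:key}
    H_k(t)\,\overline H_m(0)=(\det A)^t\,H_k(0)\,\overline H_m(-t).
  \end{equation}

  This is the desired formula. Indeed, \( H_k(t) \) is the left-hand side of the
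  theorem. Replacing \( (i,j) \) by \( (m-1-i,m-1-j) \) gives
  \[
    \overline H_m(-t)=\det\left((A^{-n-i-j})_{d,d}\right)_{i,j=0}^{m-1}
    =R\left(\det\left(\mu^{\le d}_{-n-i-j}(\vb,\vla)\right)_{i,j=0}^{m-1}\right),
  \]
  and Lemma~\ref{lem:hankel} gives
  \[
    \frac{H_k(0)}{\overline H_m(0)}
    =\frac{\prod_{i=1}^{k-1}\lambda_i^{k-i}}{\prod_{i=1}^{m-1}\lambda_{k+m-i}^{m-i}}
    =\prod_{i=1}^{d}\lambda_i^{k-i}.\qedhere
  \]
\end{proof}

\begin{remark}
  The orthogonal polynomials of a reversed tridiagonal matrix were studied by
  de Boor and Saff \cite{dBS}. When the \( b_i \) are real and the
  \( \lambda_i \) are positive, \eqref{eq:key} is closely related to the
  complementation duality for discrete orthogonal polynomial ensembles in
  Borodin \cite[Proposition~2]{Borodin}. That point of view requires the
  spectral measures of \( A \) at both corners and an expansion over sets of
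  eigenvalues, neither of which is needed above.
\end{remark}

\section{Proof of the two conjectures of Cigler and Krattenthaler}
\label{sec:conj}

In this section we deduce Theorems~\ref{thm:conj50} and \ref{thm:conj53}. Both
come from the case \( \vla=\vo \) of Theorem~\ref{thm:main}. By
Lemma~\ref{lem:corner}, this case states that if \( d=k+m-1 \) and
\( A=A^{\le d}(\vb,\vo) \), then
\begin{equation}\label{eq:special}
  \det\left((A^{n+i+j+2m-2})_{0,0}\right)_{i,j=0}^{k-1}
  =(\det A)^{n+2m-2}\det\left((A^{-n-i-j})_{d,d}\right)_{i,j=0}^{m-1}.
\end{equation}
The only denominators here are powers of \( \det A \), so we may substitute any
numbers \( b_i \) for which \( A \) is invertible.

We start with Theorem~\ref{thm:conj53}, which follows directly, as in
\cite{JKKSS}.

\begin{proof}[Proof of Theorem~\ref{thm:conj53}]
  The determinants \( \Delta_N=\det A^{\le N-1}(\vo,\vo) \) satisfy
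  \( \Delta_N=\Delta_{N-1}-\Delta_{N-2} \) with \( \Delta_0=\Delta_1=1 \), so they
  repeat the pattern \( 1,1,0,-1,-1,0 \). As \( k+m\not\equiv2\pmod3 \), the
  matrix \( A=A^{\le d}(\vo,\vo) \) has determinant \( (-1)^{\flr{(k+m)/3}} \).
  Reversing its rows and columns does not change it, so
  \( (A^\ell)_{d,d}=(A^\ell)_{0,0}=\mu_\ell^{\le d}(\vo,\vo) \) for all
  \( \ell\in\ZZ \). Now apply \eqref{eq:special}.
\end{proof}

For Theorem~\ref{thm:conj50} we use
\[
  B=A^{\le d}\bigl((1,0,0,\dots),\vo\bigr),
\]
the adjacency matrix of the path \( d,d-1,\dots,0 \) with a loop at its last
vertex. The two corners of the powers of \( B \) count the two families in the
theorem. This is the content of the next two lemmas, which we prove after using
them.

\begin{lem}\label{lem:paths}
  For \( n,d\ge0 \), we have
  \[
    (B^n)_{0,0}=\sum_{s=0}^{2d+1}\mu^{\le 2d+1}_{n,0,s}(\vz,\vo).
  \]
\end{lem}

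\begin{lem}\label{lem:alt}
  For \( n,d\ge0 \), we have \( \det B=(-1)^{\binom{d+1}2} \) and
  \[
    (B^{-n-1})_{d,d}=(-1)^{d(n+1)}\left|\Alt_n^{\le d+1}\right|.
  \]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:conj50}]
  If \( k=m=0 \), both sides are \( 1 \). Otherwise apply \eqref{eq:special} to
  \( B \), with \( n+1 \) in place of \( n \). By Lemma~\ref{lem:paths}, the
  left-hand side is that of the theorem. By Lemma~\ref{lem:alt}, the right-hand
  side is
  \[
    (-1)^{\binom{k+m}2(n+1)}
    \det\left((-1)^{d(n+1+i+j)}\left|\Alt^{\le k+m}_{n+i+j}\right|\right)_{i,j=0}^{m-1}.
  \]
  Removing the signs from the rows and columns contributes \( (-1)^{dm(n+1)} \).
  The total sign is as claimed, because
  \[
    \binom{k+m}2+dm=\binom k2+\binom m2+2km+m(m-1)
    \equiv\binom k2+\binom m2\pmod2.\qedhere
  \]
\end{proof}

After folding the strip along its middle line, Lemma~\ref{lem:paths} is a known
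identity for paths in a strip; see Cigler \cite[Corollary~1.3]{Cigler} and
Dershowitz \cite{Dershowitz}. We prove it by taking differences.

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
  Let \( p_n(i) \) be the number of paths with \( n \) steps \( (1,\pm1) \) that
  start at height \( i \) and stay in the strip \( 0\le y\le 2d+1 \). In
  particular \( p_n(-1)=p_n(2d+2)=0 \), and the sum in the lemma is \( p_n(0) \).
  Put \( q_n(i)=p_n(i)-p_n(i-1) \). The symmetry of the strip gives
  \( q_n(d+1)=0 \). From \( p_{n+1}(i)=p_n(i-1)+p_n(i+1) \), valid for
  \( 0\le i\le 2d+1 \), we get
  \[
    q_{n+1}(0)=q_n(0)+q_n(1),\qquad
    q_{n+1}(i)=q_n(i-1)+q_n(i+1)\quad(1\le i\le d).
  \]
  So the vectors \( q_n=(q_n(0),\dots,q_n(d))^T \) satisfy \( q_{n+1}=Bq_n \).
  Since \( q_0=\epsilon_0 \), we obtain \( p_n(0)=q_n(0)=(B^n)_{0,0} \).
\end{proof}

For Lemma~\ref{lem:alt} we show that \( B^{-1} \) is, up to signs and
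relabeling, a transfer matrix \( T \) for alternating sequences. The matrix
\( T \) is well known, and its relation to Chebyshev polynomials is studied by
Xin and Zhong \cite{XZ}.

\begin{proof}[Proof of Lemma~\ref{lem:alt}]
  Define \( T=(T_{i,j})_{i,j=0}^d \) by \( T_{i,j}=1 \) if \( i+j\le d \) and
  \( T_{i,j}=0 \) otherwise. Then \( (T^{n+1})_{0,0} \) counts the sequences
  \( (c_1,\dots,c_n)\in\{0,\dots,d\}^n \) with \( c_i+c_{i+1}\le d \) for
  \( 1\le i<n \). Setting \( a_i=c_i+1 \) for odd \( i \) and \( a_i=d+1-c_i \)
  for even \( i \) turns these conditions into \( a_1\le a_2\ge a_3\le\cdots \).
  Hence
  \[
    (T^{n+1})_{0,0}=\left|\Alt_n^{\le d+1}\right|.
  \]
  Reversing the rows of \( T \) gives a unitriangular matrix, so
  \( \det T=(-1)^{\binom{d+1}2} \).

  With \( \epsilon_{d+1}=0 \), we have
  \( T(\epsilon_{d-j}-\epsilon_{d+1-j})=\epsilon_j \) for \( 0\le j\le d \). Thus
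  \( (T^{-1})_{i,j} \) equals \( 1 \) if \( i+j=d \), equals \( -1 \) if
  \( i+j=d+1 \), and vanishes otherwise. Let \( D=\diag(1,-1,\dots,(-1)^d) \) and
  \[
    C=(-1)^dDT^{-1}D.
  \]
  Then \( C_{i,j}=1 \) if \( i+j\in\{d,d+1\} \), and \( C_{i,j}=0 \) otherwise. In
  other words, \( C \) is the adjacency matrix of the path
  \[
    0,\ d,\ 1,\ d-1,\ 2,\ \dots,\ \lceil d/2\rceil
  \]
  with a loop at its last vertex. So \( C \) becomes \( B \) after a relabeling of
  the vertices that sends \( 0 \) to \( d \). It follows that
  \( \det B=\det C=(-1)^{d(d+1)}/\det T=(-1)^{\binom{d+1}2} \) and
  \[
    (B^{-n-1})_{d,d}=(C^{-n-1})_{0,0}=(-1)^{d(n+1)}(T^{n+1})_{0,0}.\qedhere
  \]
\end{proof}

\begin{thebibliography}{10}

\bibitem{Aigner}
M.~Aigner, \emph{Catalan-like numbers and determinants}, J. Combin. Theory
Ser.~A \textbf{87} (1999), 33--51.

\bibitem{Borodin}
A.~Borodin, \emph{Duality of orthogonal polynomials on a finite set}, J. Stat.
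Phys. \textbf{109} (2002), 1109--1120; arXiv:math/0101125.

\bibitem{Cigler}
J.~Cigler, \emph{Some remarks and conjectures related to lattice paths in strips
along the \( x \)-axis}, arXiv:1501.04750.

\bibitem{CK}
J.~Cigler and C.~Krattenthaler, \emph{Bounded Dyck paths, bounded alternating
sequences, orthogonal polynomials, and reciprocity}, arXiv:2012.03878.

\bibitem{dBS}
C.~de Boor and E.~B. Saff, \emph{Finite sequences of orthogonal polynomials
connected by a Jacobi matrix}, Linear Algebra Appl. \textbf{75} (1986), 43--55.

\bibitem{Dershowitz}
N.~Dershowitz, \emph{Between Broadway and the Hudson: a bijection of corridor
paths}, arXiv:2006.06516.

\bibitem{HZ}
S.~Hopkins and G.~Zaimi, \emph{Combinatorial reciprocity for non-intersecting
paths}, Enumer. Comb. Appl. \textbf{3} (2023), no.~2, Article S2R13;
arXiv:2301.00405.

\bibitem{JKKSS}
J.~Jang, D.~Kim, J.~S. Kim, M.~Song, and U-K. Song, \emph{Negative moments of
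orthogonal polynomials}, Forum Math. Sigma \textbf{11} (2023); arXiv:2201.11344.

\bibitem{Viennot}
G.~Viennot, \emph{Une th\'eorie combinatoire des polyn\^omes orthogonaux
g\'en\'eraux}, lecture notes, Universit\'e du Qu\'ebec \`a Montr\'eal, 1983.

\bibitem{XZ}
G.~Xin and Y.~Zhong, \emph{Proving some conjectures on Kekul\'e numbers for
certain benzenoids by using Chebyshev polynomials}, arXiv:2201.02376.

\end{thebibliography}

\end{document}
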